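\documentclass{amsart}
\usepackage{amsfonts}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{Non-fillable hyperbolic 3-manifolds from a slice disk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Li and Liu that the $(2q+3)$-surgery along the pretzel knot $P(-2,3,2q+1)$ is a hyperbolic 3-manifold with no weakly symplectically fillable contact structure. The proof uses no correction terms, no Alexander polynomial and no square-free hypothesis. Its non-fillability argument applies to every nontrivial L-space knot.
\end{abstract}

\maketitle

\section{Introduction}

Overtwisted contact structures exist on every closed oriented 3-manifold, and Eliashberg classified them in \cite{El1}. Tight ones are much harder to find. Since weakly symplectically fillable contact structures are tight \cite{El2}, it is natural to ask about fillable ones as well.

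\begin{question}[cf. Problem 4.142, \cite{Ki}]
Which closed oriented irreducible 3-manifolds carry a weakly symplectically fillable contact structure?
\end{question}

Lisca \cite{Li} showed that the Poincar\'e sphere with reversed orientation carries none. Further Seifert fibered examples were found in \cite{LiSt} and \cite{OwSt2}, and Lecuona and Lisca \cite{LeLi} settled the Seifert fibered case. The first hyperbolic examples are due to Li and Liu \cite{LL} and, independently, to Kaloti and Tosun \cite{KT}. The main theorem of \cite{LL} is the following statement, for $q\geq4$ with $2q+3$ square-free. Ding, Li and Wu \cite{DLW} later removed the square-free condition.

\begin{theorem}
\label{thm:main}
For every integer $q\geq3$, the result $M_q$ of $(2q+3)$-surgery along $P(-2,3,2q+1)$ is hyperbolic, and no contact structure on $M_q$ is weakly symplectically fillable.
\end{theorem}

The proofs in \cite{LL}, \cite{KT} and \cite{DLW} start, as ours does, from the fact that a filling of an L-space is negative-definite. They then write down the Alexander polynomial of the knot, compute its torsion coefficients, estimate the correction term of every $\mathrm{Spin}^c$ structure, and compare the result with a lattice-theoretic bound of Owens and Strle \cite{OwSt1}.

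We replace all of these steps by one observation. Attaching a single 2-handle to a filling of $M_q$ gives a negative-definite 4-manifold with boundary $S^3$, in which the pretzel knot bounds a disk of self-intersection $-(2q+3)$. The standard genus bound for the invariant $\tau$ \cite{OzSz1} then gives $2q+4\leq 2q+3$. Hyperbolicity is also quicker. In \cite{LL}, reducible, cyclic, small Seifert fibered and toroidal surgeries are excluded by four separate theorems. Here it is enough to note that the slope $2q+3$ is far from a slope which produces a Klein bottle.

The argument is not special to pretzel knots. We write $K_r$ for the $r$-surgery along a knot $K\subset S^3$.

\begin{theorem}
\label{thm:rational}
Let $K$ be an L-space knot of genus $g\geq1$, and let $r\in[2g-1,2g+1]$ be rational. Then no contact structure on $K_r$ is weakly symplectically fillable. If $K=P(-2,3,2q+1)$ with $q\geq3$, then $K_r$ is also hyperbolic.
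\end{theorem}

Taking $q=3$ and $r=10+1/p$ gives the second theorem of \cite{LL}, again with no square-free condition. Theorem \ref{thm:rational} also contains \cite[Theorem 1.2]{DLW}, which treats closed 3-braids and $r\in[2g-1,2g]$, and it shows that the hypothesis on torsion coefficients in \cite[Theorem 1.4]{DLW} is unnecessary. Longer intervals of slopes for the pretzel knots appear in \cite{KT}, and another family of L-space knots is studied in \cite{No}.

\begin{remark}
The closest earlier result is due to Greene \cite[Theorem 1.1]{Gr}. He proves $2g(K)\leq n-\sqrt n$ when $K$ is an L-space knot and $K_n$ bounds a negative-definite 4-manifold with torsion-free $H_1$. Our Lemma \ref{lem:disk} is this inequality with $\tau$ in place of $g$, and it uses the same closed 4-manifold. Greene's argument could be adapted to arbitrary fillings, but it passes through correction terms and torsion coefficients. The route through $\tau$ needs neither, and makes no assumption on $H_1$.

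The passage from an embedded knot trace to a slice disk is standard, and so is applying the $\tau$ bound to such a disk; see for example \cite[Section 2]{Na}. Mark and Tosun \cite{MT} describe fillings of positive contact surgeries as complements of disks. What is new here, as far as we know, is the use of these devices to prove Theorems \ref{thm:main} and \ref{thm:rational}.
\end{remark}

\begin{remark}
Surgeries carry the orientation induced from $S^3$, and contact structures are positive. All 4-manifolds are smooth, compact, connected and oriented. Floer homology is taken over $\mathbb{Z}/2\mathbb{Z}$, where the results quoted below hold with their original proofs.
\end{remark}

\section{Preliminaries}

The standard diagram of $P(-2,3,2q+1)$ consists of three twisted columns, with $2$, $3$ and $2q+1$ crossings. The two strands are oppositely oriented in the first column and coherently oriented in the other two. With the usual choice of chirality, all $2q+6$ crossings are positive.

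We deal with hyperbolicity first.

\begin{theorem}[Theorem 1.2, \cite{LM}]
\label{thm:distance}
If $K$ is a hyperbolic knot and neither $K_{a/b}$ nor $K_{a'/b'}$ is hyperbolic, where both fractions are reduced, then $|ab'-a'b|\leq8$.
\end{theorem}

\begin{lemma}
\label{lem:hyp}
Let $K=P(-2,3,2q+1)$ with $q\geq3$. Then $K_r$ is hyperbolic for every rational $r\leq2q+5$.
\end{lemma}

\begin{proof}
The knot $K$ is hyperbolic, since it is a Montesinos knot and not a torus knot \cite{Oe,Ka}. It bounds the surface made of two disks and three twisted bands, one for each column. This surface is non-orientable and has Euler characteristic $-1$, so it is a once-punctured Klein bottle. A crossing contributes $2$ to its boundary slope if the edges of the band are coherently oriented, and $0$ otherwise. The slope is therefore $2(3+2q+1)=4q+8$ (compare \cite{Wu}). Hence $K_{4q+8}$ contains an embedded Klein bottle and is not hyperbolic.

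Write $r=a/b$ in lowest terms with $b\geq1$. Then $(4q+8)b-a=b(4q+8-r)\geq2q+3>8$, and Theorem \ref{thm:distance} applies.
\end{proof}

For $M_q$ itself the distance is $2q+5\geq11$. So in that case Agol's earlier bound of $10$ \cite{Ag}, together with geometrization, can be used in place of Theorem \ref{thm:distance}.

Next we recall the Floer-theoretic input, all of which is due to Ozsv\'ath and Szab\'o. A rational homology sphere $Y$ is an \emph{L-space} if $\dim\widehat{HF}(Y)=|H_1(Y;\mathbb{Z})|$. A knot is an \emph{L-space knot} if some positive surgery along it is an L-space.

\begin{theorem}
\label{thm:Lknot}
Let $K$ be an L-space knot of genus $g\geq1$.
\begin{enumerate}
\item $K_r$ is an L-space for every rational $r\geq2g-1$ \cite[Proposition 9.6]{OzSz4}.
\item $\tau(K)=g$, by \cite[Theorem 1.2]{OzSz3} and \cite[Theorem 1.2]{OzSz2}.
\end{enumerate}
\end{theorem}

The knot $P(-2,3,2q+1)$ is an L-space knot \cite{OzSz3}, and its genus is $q+2$. Indeed, Seifert's algorithm realizes the genus on a positive diagram \cite{Cr}. Ours has $2q+6$ crossings and three Seifert circles, so $2g-1=2q+3$.

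\begin{theorem}[Theorem 1.4, \cite{OzSz2}]
\label{thm:filling}
If $X$ is a weak symplectic filling of a contact structure on an L-space, then $b_2^+(X)=0$.
\end{theorem}

Now let $W$ be a 4-manifold with $\partial W=S^3$ and $b_1(W)=b_2^+(W)=0$. By Donaldson's theorem, $H_2(W;\mathbb{Z})$ modulo torsion has a basis $\{e_i\}$ with $e_i\cdot e_j=-\delta_{ij}$. For a class $\sigma=\sum s_ie_i$, put $|\sigma|=\sum|s_i|$. We identify $H_2(W,\partial W)$ with $H_2(W)$.

\begin{theorem}[Theorem 1.1, \cite{OzSz1}]
\label{thm:tau}
For $W$ as above, every smoothly and properly embedded connected oriented surface $\Sigma\subset W$ bounded by a knot $K\subset S^3$ satisfies
\[
2\tau(K)+\big|[\Sigma]\big|+[\Sigma]\cdot[\Sigma]\leq2g(\Sigma).
\]
\end{theorem}

\section{Integral surgery along $P(-2,3,2q+1)$}

\begin{lemma}
\label{lem:disk}
Let $K\subset S^3$ be any knot and let $n$ be a positive integer. If $K_n$ is the oriented boundary of a 4-manifold $X$ with $b_2^+(X)=0$, then
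\[
2\tau(K)\leq n-\sqrt n.
\]
\end{lemma}

\begin{proof}
We may assume that $b_1(X)=0$. Indeed, $\partial X$ is a rational homology sphere, so the intersection form of $X$ is non-degenerate and $\chi(X)=1-2b_1(X)+b_2(X)$. Surgery on an interior circle of infinite order in $H_1(X)$ lowers $b_1$ by one, raises $\chi$ by two and preserves the signature. It therefore preserves $b_2$ and $b_2^+$.

Let $T$ be $B^4$ with an $n$-framed 2-handle attached along $K$, so that $\partial T=K_n$. Form the closed manifold
\[
Z=X\cup_{K_n}(-T).
\]
Let $\sigma\in H_2(Z)$ be the class of a Seifert surface for $K$ capped off by the core $D$ of the handle. It lies in $-T$, so $\sigma\cdot\sigma=-n$. By the Mayer--Vietoris sequence, $b_1(Z)=0$ and $H_2(Z;\mathbb{Q})$ is the orthogonal sum of $H_2(X;\mathbb{Q})$ and $\mathbb{Q}\sigma$. Thus $b_2^+(Z)=0$.

Let $W$ be $Z$ with the interior of $B^4$ removed. This ball sits in $Z$ with its orientation reversed, so $W$ induces the original orientation on $S^3$. Hence $D$ is a disk in $W$ whose boundary is $K$, and not its mirror image, and $[D]=\sigma$. Writing $\sigma=\sum s_ie_i$, we have $\sum s_i^2=n$, so $|\sigma|\geq\sqrt n$. Theorem \ref{thm:tau}, applied to $D$, gives $2\tau(K)+\sqrt n-n\leq0$.
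\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The manifold $M_q$ is hyperbolic by Lemma \ref{lem:hyp}. Since $K=P(-2,3,2q+1)$ is an L-space knot of genus $q+2$, Theorem \ref{thm:Lknot} shows that $M_q=K_{2q+3}$ is an L-space and that $\tau(K)=q+2$. A weak symplectic filling of $M_q$ would have $b_2^+=0$ by Theorem \ref{thm:filling}. Lemma \ref{lem:disk} would then give
\[
2q+4=2\tau(K)\leq2q+3,
\]
which is false.
\end{proof}

\section{Rational surgeries along L-space knots}

To pass from rational slopes to integral ones, we use an elementary construction of Owens and Strle.

\begin{lemma}[Lemma 2.6, \cite{OwSt2}]
\label{lem:cob}
For any knot $K$ and any rational numbers $0<r<s$, there is a negative-definite cobordism from $K_r$ to $K_s$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:rational}]
Suppose that $X$ is a weak symplectic filling of $K_r$. By Theorems \ref{thm:Lknot} and \ref{thm:filling}, $b_2^+(X)=0$. If $r<2g+1$, attach to $X$ the cobordism from $K_r$ to $K_{2g+1}$ given by Lemma \ref{lem:cob}. The gluing is along a rational homology sphere, so $b_2^+$ remains zero. Thus, whether or not $r=2g+1$, the manifold $K_{2g+1}$ bounds a 4-manifold with $b_2^+=0$. Since $\tau(K)=g$, Lemma \ref{lem:disk} gives
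\[
2g\leq2g+1-\sqrt{2g+1},
\]
which is false for $g\geq1$. For $K=P(-2,3,2q+1)$ we have $r\leq2g+1=2q+5$, so the last assertion follows from Lemma \ref{lem:hyp}.
\end{proof}

\end{document}
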